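\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ku}{\Bbbk}
\newcommand{\uno}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\tl}{\triangleleft}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\vect}{\mathrm{vect}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\rd}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
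\newtheorem{exa}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\title{Cofree objects and reconstruction of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the reconstruction theorem of Lentner and Mombelli, which identifies an exact faithful monoidal functor $F:\B\to\C$ of finite tensor categories, equipped with a section, with the forgetful functor from the comodules over a Hopf algebra $H$. We take $H=F(A)$, where $A$ represents $\Hom_\C(F(-),\uno)$. The bialgebra axioms become equalities between morphisms into cofree objects of $\B$, and are checked by applying the counit. The antipode comes from the uniqueness of cofree objects. The original statement needs a correction: in general $H$ lies in the Drinfeld center of $\C$, and it lies in the braided category $\C$ exactly when the section is central. We prove both assertions and give a counterexample to the uncorrected one.
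\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Background}

The purpose of this note is to give an elementary proof of a relative Tannaka--Krein theorem. In the classical theorem, a fibre functor from a tensor category $\B$ to vector spaces identifies $\B$ with the comodules over a Hopf algebra; see \cite{Sch}. If vector spaces are replaced by a tensor category $\C$, one asks for a factorization
\[
\xymatrix{\B\ar[rr]^-{\widehat F}\ar[dr]_-{F}&&{}^H\C\ar[dl]^-{\mathrm{forget}}\\&\C&}
\]
in which ${}^H\C$ is the category of left $H$-comodules in $\C$ and $\widehat F$ is an equivalence.

Several answers are known. For braided $\C$, Majid \cite{Maj} obtains a Hopf algebra as a coend, but $\widehat F$ may fail to be an equivalence. Pareigis \cite{Par} modifies the coend by admitting only those natural transformations which respect an action of $\C$. Brugui\`eres, Lack and Virelizier \cite[\S 5]{BLV} prove that the augmented Hopf monads on $\C$ are those given by Hopf algebras in the Drinfeld center $\Z(\C)$, and generalize the projection theorem of Radford \cite{Rad}. A construction of Hopf algebras from retracts in higher categories appears in \cite{JR}.

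Lentner and Mombelli \cite{LM} work with finite categories. For a $\C$-module functor $F$ they construct $H$ as a relative coend and show that $\widehat F$ is an equivalence \cite[Thm.~6.7]{LM}. For braided $\C$ and a monoidal functor $F$ with a monoidal section, they state that $H$ is a Hopf algebra in $\C$ and that $\widehat F$ is monoidal \cite[Thm.~6.11, Cor.~6.19]{LM}. We refer throughout to the version of November 2023.

\emph{This last statement is false as written}; see Example \ref{counter}. The section has to be central. A centrality hypothesis is present in the later formulation \cite[Thm.~4.1]{Le}, and Flake and Mader \cite[Thm.~2.11]{FM} prove the theorem for central sections, with $\C$ symmetric and without finiteness. Theirs is the shortest earlier argument that we know. It combines Beck's theorem with the projection formula to obtain a coaugmented Hopf comonad, and then quotes \cite{BLV} for the construction of the Hopf algebra.

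\subsection*{Our approach}

We prove the following result. Sections and central sections are defined in Section \ref{sec:sections}.

\begin{main}
Let $\C$ be a finite tensor category over an arbitrary field, $\B$ a finite category, and $F:\B\to\C$ an exact faithful functor.
\begin{enumerate}
\item[(i)] If $\B$ is a right $\C$-module category and $F$ is a module functor, then $F$ factors through an equivalence of module categories $\widehat F:\B\to{}^H\C$, for a coalgebra $H$ in $\C$.
\item[(ii)] If $\B$ is a tensor category and $F$ is monoidal, the following are equivalent:
\begin{enumerate}
\item[(a)] $F$ has a section;
\item[(b)] $\B$ has a structure of monoidal $\C$-module category for which $F$ is a monoidal module functor;
\item[(c)] $F$ factors, as a monoidal functor, through a monoidal equivalence $\widehat F:\B\to{}^H\C$, for a Hopf algebra $H$ in $\Z(\C)$.
\end{enumerate}
\item[(iii)] If moreover $\C$ is braided, then \textup{(c)} holds for a Hopf algebra $H$ in $\C$ if and only if $F$ has a central section.
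\end{enumerate}
In each case the coalgebra $H$ that we construct is the relative coend $\oint^{X\in\B}FX\ot{}^*FX$.
\end{main}

Part (i) is \cite[Thm.~6.7]{LM}. Part (ii) is what holds under the hypothesis of \cite[Thm.~6.11]{LM}. Part (iii) gives the conclusion of \cite[Thm.~6.11, Cor.~6.19]{LM} in every case in which that conclusion is true.

The idea is to define the structure maps of $H$ inside $\B$. Let $A\in\B$ represent $\Hom_\C(F(-),\uno)$, let $H=FA$, and let $\eps:H\to\uno$ be the universal element. By duality, every morphism $FX\to FY$ lifts uniquely to a morphism $X\to A\ot Y$. Given a section $G$, the coproduct, product, unit and half-braiding are the lifts
\[
A\to A\ot GH,\qquad A\ot A\to A,\qquad \uno\to A,\qquad GV\ot A\to A\ot GV
\]
of $\id$, $\eps\ot\eps$, $\id$ and $\id\ot\eps$. Their axioms hold because lifts are unique. The antipode exists because $A\ot A$ and $A\ot GH$ represent the same functor.

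In comparison with \cite{LM}, this removes the existence theorem for relative coends, the product $\B\boxtimes_\C\B$, and the computations with duals needed for the product and the antipode. In comparison with \cite{BLV,FM}, it removes the monoidal comonad, its coaugmentation, and the theorem which converts these into a Hopf algebra. Beyond basic facts on monoidal and abelian categories, we quote only the Eilenberg--Watts theorem.

The contribution is this method of proof, and its ingredients are known. Lemma \ref{cofree} is the projection formula. The algebra $A$ is dual to the central coalgebra of \cite[\S 6]{BLV}, and $H$ is the object used in \cite{FM}. The proof of Theorem \ref{equiv} is Beck's argument, a form of which also appears in \cite{LM}. The passage from an invertible Galois map to an antipode is classical. Parts (ii) and (iii) can also be deduced from \cite{BLV}, along the lines of \cite{FM}.

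Sections \ref{sec:prelim}--\ref{sec:sections} fix the definitions and settle the easy implications. The reconstruction is carried out in Section \ref{sec:rec}. Section \ref{sec:ex} contains the counterexample and the comparison with the relative coend, and Section \ref{sec:q} discusses the finiteness assumption.

\section{Preliminaries}\label{sec:prelim}

Let $\ku$ be a field. Categories and functors are $\ku$-linear. A category is \emph{finite} if it is equivalent to the category of finite-dimensional modules over a finite-dimensional algebra $R$. The Eilenberg--Watts theorem says that a right exact functor from this category to $\vect_\ku$ is isomorphic to $M\ot_R-$ for a finite-dimensional right $R$-module $M$; see \cite[\S 1.8]{EGNO}.

Until Section \ref{sec:q}, a \emph{tensor category} is a finite rigid monoidal category with simple unit. We take $\C$ to be strict. Monoidal functors are strong, with structure maps $\xi_{X,Y}:FX\ot FY\to F(X\ot Y)$. A module functor $F$ from a right $\C$-module category to $\C$ has structure isomorphisms $c_{X,V}:F(X\tl V)\to FX\ot V$.

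We use the dual ${}^*Y$ with $\ev_Y:Y\ot{}^*Y\to\uno$ and $\coev_Y:\uno\to{}^*Y\ot Y$. It gives a bijection
\begin{equation}\label{flat}
\Hom(X,Z\ot Y)\to\Hom(X\ot{}^*Y,Z),\qquad f\mapsto f^\flat=(\id\ot\ev_Y)(f\ot\id).
\end{equation}
The same holds in a right module category, with $\tl$ in place of $\ot$.

\section{Hopf algebras in braided tensor categories}\label{sec:hopf}

A \emph{bialgebra} in a braided category with braiding $\sigma$ is an algebra $(H,m,u)$ and a coalgebra $(H,\Delta,\eps)$ such that
\[
\Delta m=(m\ot m)(\id\ot\sigma_{H,H}\ot\id)(\Delta\ot\Delta),\quad
\Delta u=u\ot u,\quad \eps m=\eps\ot\eps,\quad \eps u=\id.
\]
The endomorphisms of the object $H$ form a monoid under $f*g=m(f\ot g)\Delta$, with unit $u\eps$. The bialgebra is a \emph{Hopf algebra} if $\id_H$ has an inverse $S$ in this monoid.

An object of the center $\Z(\C)$ is an object $H\in\C$ with a \emph{half-braiding}, that is, natural isomorphisms $\tau_V:V\ot H\to H\ot V$ such that $\tau_{V\ot W}=(\tau_V\ot\id)(\id\ot\tau_W)$. The morphisms are those of $\C$ which commute with the half-braidings. The center is braided. The half-braiding of $H\ot H$ is $(\id\ot\tau_V)(\tau_V\ot\id)$, and the braiding of $H$ with itself is $\tau_H$. If $\C$ has a braiding $\sigma$, we regard $\C$ as a full braided subcategory of $\Z(\C)$ by taking $\tau_V=\sigma_{V,H}$.

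For a coalgebra $H$, the category ${}^H\C$ is a right $\C$-module category, with $(M,\rho)\tl V=(M\ot V,\rho\ot\id)$. For a bialgebra $H$ in $\Z(\C)$ it is monoidal, with unit $(\uno,u)$ and
\begin{equation}\label{tensor}
\rho_{M\ot N}=(m\ot\id)(\id\ot\tau_M\ot\id)(\rho_M\ot\rho_N).
\end{equation}

\section{Monoidal module categories}\label{sec:sections}

\subsection{Sections of monoidal functors}

Let $F:\B\to\C$ be an exact faithful monoidal functor of tensor categories.

\begin{defi}
A \emph{section} of $F$ is a monoidal functor $G:\C\to\B$ with a monoidal isomorphism $\alpha:FG\to\Id$. If $\C$ has a braiding $\sigma$, the section is \emph{central} if, for all $V\in\C$ and $X\in\B$, the morphism $\xi_{X,GV}\,\sigma_{FGV,FX}\,\xi_{GV,X}^{-1}$ is the image under $F$ of a morphism $GV\ot X\to X\ot GV$.
\end{defi}

A section is automatically exact, since $F$ reflects exactness. Likewise, the morphisms $GV\ot X\to X\ot GV$ are automatically invertible, natural and compatible with tensor products, so this is the notion of central section used in \cite{FM}.

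\begin{lema}\label{trivial}
For a bialgebra $H$ in $\Z(\C)$, the trivial comodules $GV=(V,u\ot\id)$ define a section of ${}^H\C\to\C$. If $\C$ is braided and $H$ is a bialgebra in $\C$, this section is central.
\end{lema}

\begin{proof}
By \eqref{tensor}, the coaction on $M\ot GV$ is $\rho_M\ot\id$, so $G$ is strict monoidal. The coaction on $GV\ot M$ is $(\tau_V\ot\id)(\id\ot\rho_M)$. If $\tau_V=\sigma_{V,H}$, then $\sigma_{V,M}$ is colinear, because
\[
(\id\ot\sigma_{V,M})(\sigma_{V,H}\ot\id)(\id\ot\rho_M)=\sigma_{V,H\ot M}(\id\ot\rho_M)=(\rho_M\ot\id)\sigma_{V,M}.\qedhere
\]
\end{proof}

We recall \cite[Defs.~5.1, 5.3]{LM}, omitting associativity and unit constraints. A \emph{monoidal $\C$-module category} structure on $\B$ is a right action with natural isomorphisms $l_{X,V}:X\tl V\to X\ot(\uno\tl V)$. These are identities if $X$ or $V$ is $\uno$, and satisfy $(l_{X,V}\ot\id)l_{X\tl V,W}=(\id\ot l_{\uno\tl V,W})l_{X,V\ot W}$. The functor $F$ is a \emph{monoidal module functor} if it has a module structure $c$ with
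\begin{equation}\label{mmf}
c_{X,V}=(\id\ot c_{\uno,V})\,\xi^{-1}_{X,\uno\tl V}\,F(l_{X,V}).
\end{equation}
The next statement is \cite[Prop.~5.6]{LM}; we include the short proof.

\begin{prop}\label{ab}
Such structures exist if and only if $F$ has a section.
\end{prop}

\begin{proof}
Given a section, take $X\tl V=X\ot GV$, $l=\id$ and $c_{X,V}=(\id\ot\alpha_V)\xi_{X,GV}^{-1}$. Conversely, put $GV=\uno\tl V$ and $\alpha_V=c_{\uno,V}$, and consider the isomorphisms $l_{GV,W}:G(V\ot W)\to GV\ot GW$ and $G\uno\simeq\uno$. The module functor axiom and \eqref{mmf} give
\[
\alpha_{V\ot W}=(\alpha_V\ot\id)\,c_{GV,W}=(\alpha_V\ot\alpha_W)\,\xi^{-1}_{GV,GW}\,F(l_{GV,W}).
\]
Thus, under the identifications $\alpha$ and $\xi$, the functor $F$ sends these isomorphisms to identities. Since $F$ is faithful, they satisfy the axioms of a monoidal structure on $G$. The displayed equation says that $\alpha$ is monoidal.
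\end{proof}

\subsection{Reduction to the strict case}\label{sec:strict}

The following standard replacement serves only to remove $c$, $\xi$ and $\alpha$ from the formulas.

Let $F:\B\to\C$ be faithful. Let $\B'$ have as objects the classes $[X,\phi]$, where $\phi:FX\to V$ is an isomorphism in $\C$, and $(X,\phi)$ is identified with $(X',\phi F(g))$ for each isomorphism $g:X'\to X$. The morphisms $[X,\phi]\to[Y,\psi]$ are the morphisms of $\C$ of the form $\psi F(f)\phi^{-1}$. Then $X\mapsto[X,\id]$ is an equivalence $\B\to\B'$, under which $F$ becomes $[X,\phi]\mapsto V$. Whichever of the structures $c$, $\xi$, $(G,\alpha)$ are present, we transport them by
\begin{gather*}
[X,\phi]\tl W=[X\tl W,(\phi\ot\id)c_{X,W}],\qquad
[X,\phi]\ot[Y,\psi]=[X\ot Y,(\phi\ot\psi)\xi_{X,Y}^{-1}],\\
G'V=[GV,\alpha_V].
\end{gather*}
The coherence axioms for $c$ and $\xi$ say that this action and this product are strictly associative and unital. Monoidality of $\alpha$ says that $G'$ is strict monoidal.

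Replacing $\B$ by $\B'$, we may therefore assume that all structures are strict, that $FG=\Id$, and that
\[
\Hom_\B(X,Y)\subseteq\Hom_\C(FX,FY).
\]
Composites, tensor products and actions of morphisms are then computed in $\C$. A section is central if and only if $\sigma_{V,FX}\in\Hom_\B(GV\ot X,X\ot GV)$ for all $V$ and $X$.

\section{Fibre functors and reconstruction results}\label{sec:rec}

In this section $F:\B\to\C$ is an exact faithful module functor, with the conventions of \S\ref{sec:strict}. By the \emph{monoidal case} we mean that $\B$ is a tensor category, $F$ is monoidal with a section $G$, and $X\tl V=X\ot GV$.

\subsection{Cofree objects}

Let $Z\in\B$ and $e:FZ\to V$. We call $(Z,e)$ \emph{cofree over $V$} if
\[
\Hom_\B(X,Z)\to\Hom_\C(FX,V),\qquad f\mapsto ef,
\]
is bijective for all $X\in\B$. If $(Z,e)$ and $(Z',e')$ are both cofree over $V$, then by the Yoneda lemma a morphism $f\in\Hom_\B(Z,Z')$ with $e'f=e$ is invertible.

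\begin{lema}\label{cofree}
There is a cofree pair $(A,\eps)$ over $\uno$. For $V\in\C$, the pair $(A\tl V,\eps\ot\id)$ is cofree over $V$. In the monoidal case, $(A\ot Y,\eps\ot\id)$ and $(Y\ot A,\id\ot\eps)$ are cofree over $FY$ for every $Y\in\B$.
\end{lema}

\begin{proof}
Identify $\B$ with the finite-dimensional $R$-modules. The functor $\Hom_\C(F(-),\uno)^*$ is right exact, hence of the form $M\ot_R-$. So $A=M^*$ represents $\Hom_\C(F(-),\uno)$, and we let $\eps$ correspond to $\id_A$.

In the monoidal case $F({}^*Y)$ is a dual of $FY$, so \eqref{flat} gives bijections
\[
\Hom_\B(X,A\ot Y)\simeq\Hom_\B(X\ot{}^*Y,A)\simeq\Hom_\C(FX\ot F({}^*Y),\uno)\simeq\Hom_\C(FX,FY).
\]
Their composite is $f\mapsto(\eps\ot\id)f$, because $\eps f^\flat=((\eps\ot\id)f)^\flat$. For $Y\ot A$ use the other dual. For $A\tl V$ use the same chain, with $X\tl{}^*V$ in place of $X\ot{}^*Y$.
\end{proof}

Put $H=FA$. For a morphism $f:U\to H\ot V$ of $\C$, write $\rd f=(\eps\ot\id)f$. Clearly $\rd{(\id\ot g)f}=g\rd f$. The lemma yields the principle on which the proof rests:
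\begin{quote}
\emph{Every $g:FX\to V$ equals $\rd f$ for exactly one morphism $f:X\to A\tl V$ of $\B$.}
\end{quote}
We call $f$ the \emph{lift} of $g$.

\subsection{Coalgebras constructed from a cofree object}\label{sec:coalg}

Let $\rho_X:X\to A\tl FX$ be the lift of $\id_{FX}$, and put $\Delta=\rho_A$. The lift of an arbitrary $g:FX\to V$ is then $(\id\ot g)\rho_X$.

\begin{prop}\label{coalg}
$(H,\Delta,\eps)$ is a coalgebra, and $\widehat F(X)=(FX,\rho_X)$ defines a module functor $\widehat F:\B\to{}^H\C$.
\end{prop}

\begin{proof}
For $f\in\Hom_\B(X,Y)$ and $V\in\C$ we have
\begin{equation}\label{rho}
\rho_Yf=(\id\ot f)\rho_X,\qquad \rho_{X\tl V}=\rho_X\ot\id_V,\qquad(\id\ot\eps)\Delta=\id_H,
\end{equation}
since the two sides are lifts of $f$, of $\id$ and of $\eps$, respectively. Taking $f=\rho_X$ in the first equation and using the second gives $(\Delta\ot\id)\rho_X=(\id\ot\rho_X)\rho_X$. Also $(\eps\ot\id)\rho_X=\id$ by definition. These are the comodule axioms, and for $X=A$ they are the remaining coalgebra axioms. The first two equations of \eqref{rho} say that $\widehat F$ is a strict module functor.
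\end{proof}

\subsection{Reconstruction of the category}

\begin{teo}\label{equiv}
$\widehat F:\B\to{}^H\C$ is an equivalence of module categories.
\end{teo}

\begin{proof}
The functor $\widehat F$ is faithful because $F$ is.

Let $g:FX\to FY$ be colinear. Then $\rho_Yg=(\id\ot g)\rho_X$ is a morphism of $\B$, and its composite with the cokernel of $\rho_Y$ is zero. Moreover $\rho_Y$ is a monomorphism of $\B$, as it has a left inverse in $\C$. Hence $\rho_Yg=\rho_Yf$ for some $f\in\Hom_\B(X,Y)$. Applying $\eps\ot\id$ gives $g=f$, so $\widehat F$ is full.

Let $(M,\delta)$ be a comodule, and let $k:K\to A\tl M$ be the kernel in $\B$ of
\[
d=\Delta\ot\id-\id\ot\delta:\ A\tl M\to A\tl(H\ot M).
\]
By exactness, $k$ is also a kernel of $d$ in $\C$. So is $\delta$: it is a monomorphism, $d\delta=0$, and $dx=0$ implies $x=\delta\rd x$ on applying $\eps\ot\id$. Thus $k=\delta j$ for an isomorphism $j:FK\to M$. Now $\rd k=j$, so $k$ is the lift of $j$, that is, $\delta j=(\id\ot j)\rho_K$. Therefore $j$ is an isomorphism $\widehat F(K)\to(M,\delta)$.
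\end{proof}

\subsection{The bialgebra structure}

We pass to the monoidal case. Define morphisms of $\B$
\[
u:\uno\to A,\qquad m:A\ot A\to A,\qquad \tau_V:GV\ot A\to A\ot GV
\]
as the lifts determined by
\begin{equation}\label{defs}
\eps u=\id,\qquad \eps m=\eps\ot\eps,\qquad(\eps\ot\id)\tau_V=\id\ot\eps.
\end{equation}
Thus $u=\rho_\uno$. The morphism $\tau_V$ is invertible, since it compares two cofree pairs over $V$.

\begin{teo}\label{bialg}
$(H,\tau,m,u,\Delta,\eps)$ is a bialgebra in $\Z(\C)$, and $\widehat F$ is a monoidal equivalence. If $\C$ is braided and $G$ is central, then $\tau_V=\sigma_{V,H}$, so that $H$ is a bialgebra in $\C$.
\end{teo}

\begin{proof}
Let $g:V\to W$ be a morphism of $\C$. In each row below, the two sides of the equation are morphisms of $\B$ with the indicated source, and both lift the morphism in the last column. Hence they are equal.
\[
\renewcommand{\arraystretch}{1.25}
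\begin{array}{cl|l|l}
&\text{equation}&\text{source}&\text{lift of}\\ \hline
1&m(m\ot\id)=m(\id\ot m)&A\ot A\ot A&\eps\ot\eps\ot\eps\\
2&m(u\ot\id)=\id=m(\id\ot u)&A&\eps\\
3&\tau_W(g\ot\id)=(\id\ot g)\tau_V&GV\ot A&g\ot\eps\\
4&\tau_{V\ot W}=(\tau_V\ot\id)(\id\ot\tau_W)&GV\ot GW\ot A&\id\ot\eps\\
5&\tau_V(\id\ot u)=u\ot\id&GV&\id\\
6&\tau_V(\id\ot m)=(m\ot\id)(\id\ot\tau_V)(\tau_V\ot\id)&GV\ot A\ot A&\id\ot\eps\ot\eps\\
7&(\Delta\ot\id)\tau_V=(\id\ot\tau_V)(\tau_V\ot\id)(\id\ot\Delta)&GV\ot A&\tau_V\\
8&\rho_{X\ot Y}=(m\ot\id)(\id\ot\tau_{FX}\ot\id)(\rho_X\ot\rho_Y)&X\ot Y&\id
\end{array}
\]
The last column is read off from \eqref{defs} and $\rd{\rho_X}=\id$. We spell out the two longest cases. The right side of row 7 is the composite
\[
GV\ot A\to GV\ot A\ot GH\to A\ot G(V\ot H)\to A\ot G(H\ot V),
\]
whose last arrow is $\id_A\ot G(\tau_V)$. It lifts $\tau_V(\id\ot\eps\ot\id)(\id\ot\Delta)=\tau_V$. The right side of row 8 is the composite
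\[
X\ot Y\to A\ot GFX\ot A\ot GFY\to A\ot A\ot GFX\ot GFY\to A\ot GF(X\ot Y).
\]
It lifts $(\eps\ot\id\ot\eps\ot\id)(\rho_X\ot\rho_Y)=\id$.

By rows 1 and 2, $H$ is an algebra. By rows 3 and 4, $\tau$ is a half-braiding. By rows 5--7 and \eqref{defs}, the maps $u,m,\Delta,\eps$ are morphisms of $\Z(\C)$. Since $m$ and $u$ are morphisms of $\B$, equation \eqref{rho} and row 8 give
\[
\Delta m=(\id\ot m)\rho_{A\ot A}=(m\ot m)(\id\ot\tau_H\ot\id)(\Delta\ot\Delta),\qquad \Delta u=(\id\ot u)\rho_\uno=u\ot u.
\]
Together with \eqref{defs}, these are the bialgebra axioms. Row 8 is \eqref{tensor} and $\rho_\uno=u$, so the equivalence $\widehat F$ is strict monoidal.

If $G$ is central, then $\sigma_{V,H}$ is a morphism $GV\ot A\to A\ot GV$ of $\B$. By naturality of $\sigma$ it lifts $\id\ot\eps$, so it equals $\tau_V$.
\end{proof}

\subsection{The antipode}\label{sec:antipode}

\begin{teo}\label{antipode}
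The bialgebra $H$ is a Hopf algebra.
\end{teo}

\begin{proof}
The Galois map $\beta=(m\ot\id)(\id\ot\Delta)$ is a morphism $A\ot A\to A\ot GH$ of $\B$, and $(\eps\ot\id)\beta=\eps\ot\id$. By Lemma \ref{cofree} its source and target are both cofree over $H$. Hence $\beta$ is invertible.

The rest is the usual argument, carried out in $\Z(\C)$. The map $\beta$ is an automorphism of the free left $H$-module $H\ot H$. The assignment $f\mapsto m(\id\ot f)$ is a bijection from the endomorphisms of the object $H$ to the module maps $H\ot H\to H$, and
\[
m(\id\ot f)\,\beta=m\big(\id\ot(\id*f)\big).
\]
So $f\mapsto\id*f$ is bijective. Surjectivity gives $S$ with $\id*S=u\eps$. Then $\id*(S*\id)=\id*u\eps$, and injectivity gives $S*\id=u\eps$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (i) is Theorem \ref{equiv}. In (ii), conditions (a) and (b) are equivalent by Proposition \ref{ab}. Theorems \ref{bialg} and \ref{antipode} show that a section yields a Hopf algebra in $\Z(\C)$ as in (c), and that a central section yields one in $\C$. Lemma \ref{trivial} gives both converses. The last assertion is Proposition \ref{coend} below.
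\end{proof}

\section{Examples and Applications}\label{sec:ex}

\subsection{A section which is not central}

\begin{exa}\label{counter}
Let $\B$ and $\C$ be the categories of finite-dimensional vector spaces graded by the symmetric group $S_3$ and by $\mathbb Z/2$. Give $\C$ any braiding, for instance the flip. The sign homomorphism induces an exact faithful monoidal functor $F:\B\to\C$, and the choice of a transposition $t$ gives a section. So the hypotheses of \cite[Thm.~6.11]{LM} hold.

Suppose that $\B$ were monoidally equivalent to ${}^K\C$ for a bialgebra $K$ in $\C$. Let $L$ be the odd line with the trivial coaction. It is invertible and not isomorphic to $\uno$, and $L\ot M\simeq M\ot L$ for every comodule $M$ by Lemma \ref{trivial}. The invertible objects of $\B$ are the homogeneous lines, so the degree of $L$ would be a nontrivial central element of $S_3$. There is no such element.

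In this example our construction gives the group algebra $H=\ku A_3$, placed in even degree. For odd $v$ and $n\in A_3$, its half-braiding is $\tau(v\ot n)=tnt^{-1}\ot v=n^{-1}\ot v$.
\end{exa}

\begin{rmk}
The proof of \cite[Thm.~6.11]{LM} begins by factoring $F\ot F:\B\boxtimes_\C\B\to\C$ through the $H\ot H$-comodules. For this factorization to be balanced over $\C$, the coaction on $GV\ot X$ must be $(\sigma_{V,H}\ot\id)(\id\ot\rho_X)$. By row 8 it is $(\tau_V\ot\id)(\id\ot\rho_X)$. This is where centrality is needed.
\end{rmk}

\subsection{The relative coend}

In the strict setting, the relative coend $\oint^{X}FX\ot{}^*FX$ of \cite{LM} is the universal dinatural family $\pi_X:FX\ot{}^*FX\to V$ such that
\begin{equation}\label{balanced}
\pi_{X\tl U}=\pi_X(\id\ot\ev_U\ot\id)\qquad\text{on }FX\ot U\ot{}^*U\ot{}^*FX
\end{equation}
for all $X\in\B$ and $U\in\C$. (In \cite{LM} the condition is written for $U={}^*W$, and every object is isomorphic to one of this form.)

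\begin{prop}\label{coend}
The family $\rho_X^\flat:FX\ot{}^*FX\to H$ is the relative coend.
\end{prop}

\begin{proof}
Write $\pi_X=\theta_X^\flat$ with $\theta_X:FX\to V\ot FX$. Dinaturality of $\pi$ means that $\theta$ is natural, and \eqref{balanced} means that $\theta_{X\tl U}=\theta_X\ot\id$. By \eqref{rho}, the family $\rho$ has both properties. For any such $\theta$, naturality with respect to $\rho_X:X\to A\tl FX$ gives
\[
(\id\ot\rho_X)\theta_X=(\theta_A\ot\id)\rho_X.
\]
Applying $\id\ot\eps\ot\id$, we get $\theta_X=(g\ot\id)\rho_X$ with $g=(\id\ot\eps)\theta_A$. The morphism $g$ is unique, since $(\id\ot\eps)(g\ot\id)\Delta=g$.
\end{proof}

The structure maps agree as well. In \cite{LM} the coproduct and counit are characterized by the transposes of the comodule axioms for $\rho_X$, the unit is $\rho_\uno$, and the product is characterized by row 8 with $\tau=\sigma$. Antipodes are unique. So for a central section, $H$ is the Hopf algebra $H(F)$ of \cite{LM}.

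\section{The question of finiteness}\label{sec:q}

Lentner and Mombelli ask about locally finite categories \cite[Question 8.1]{LM}. For symmetric $\C$ this is answered in \cite[Thm.~2.11]{FM}. Our proof covers that setting too.

\begin{cor}
Let $F:\B\to\C$ be an exact faithful monoidal functor of essentially small, locally finite tensor categories, with a section $G$. Then there is a Hopf algebra $H$ in $\Z(\Ind\C)$ such that $F$ induces a monoidal equivalence from $\B$ to the $H$-comodules whose underlying object lies in $\C$. If $\C$ is braided and $G$ is central, $H$ is a Hopf algebra in $\Ind\C$.
\end{cor}

\begin{proof}
Extend $F$ and $G$ to the ind-completions; a central section stays central. The functor $F$ stays exact. It stays faithful because every nonzero ind-object has a nonzero subobject in $\B$. The left exact functor $\Hom_\C(F(-),\uno)$ is represented by an object $A\in\Ind\B$.

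The proof of Lemma \ref{cofree} gives its bijections for $X,Y\in\B$. They extend to $Y\in\Ind\B$, as both sides preserve filtered colimits in $Y$. They then extend to $X\in\Ind\B$, as both sides turn filtered colimits in $X$ into limits. Sections \ref{sec:coalg}--\ref{sec:antipode} use finiteness and rigidity only through that lemma, so they give $\Ind\B\simeq{}^H\Ind\C$. Finally, $\B$ and $\C$ consist of the ind-objects of finite length, and $F$ does not decrease length. Hence $X$ lies in $\B$ if and only if $FX$ lies in $\C$.
\end{proof}

\end{document}
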